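\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gnil}{\mathsf{G_{nil}}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\begin{document}
\title[Nil-closures of rational subsets]{A short proof that nil-closures of rational subsets of a free group are computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almeida, Shahzamanian and Steinberg proved that the closure of a rational subset of a free group in the pro-nilpotent topology is rational and can be computed. We give a short, self-contained proof. It rests on one lemma, about paths that cross each edge of a finite Cayley graph zero times modulo $p$. This lemma yields both the pro-$p$ closure of a finitely generated subgroup and the pro-$p$ product theorem of Ribes and Zalesski\u\i. The decidability of $\mathsf J\ast\Gnil$, and of $\mathsf V\malcev\Gnil$ for decidable $\mathsf V$, follows as before.
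\end{abstract}
\maketitle

\section{Introduction}

Finitely generated subgroups of a free group are closed in the profinite topology, by a theorem of Hall~\cite{Hall}. Ribes and Zalesski\u\i{} extended this to finite products of such subgroups~\cite{RZ93}, which justified the procedure of Pin and Reutenauer for computing the profinite closure of a rational subset~\cite{PR}. They also showed that a product of finitely generated $p$-closed subgroups is $p$-closed~\cite{RZ94}. Margolis, Sapir and Weil determined how the $p$-closure of a subgroup depends on $p$, and so computed its nil-closure~\cite{MSW}. Combining all of these results with a Sylow argument, Almeida, Shahzamanian and Steinberg proved that the nil-closure of a product of finitely generated subgroups, and more generally of any rational subset, is an effectively computable rational subset~\cite[Theorem~2.7 and Corollary~2.8]{ASS}.

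In this paper, we prove their theorem without assuming any of these results. We use only the cycle space of a finite graph, elementary facts on finite nilpotent groups, and Benois's construction for reducing words in an automaton. Everything comes from Lemma~\ref{l:trace}, which is applied twice. The first application shows that the $p$-closure of a subgroup is read in the coarsest quotient of its graph for which the induced map of cycle spaces modulo $p$ is onto. The dependence on $p$ is then governed by finitely many determinants. The second application proves the product theorem by counting the crossings of one cut.

The most elementary earlier proof of the pro-$p$ product theorem that we know is that of Auinger and Steinberg~\cite{AS}, which is related to~\cite{Au} and was recently expounded by Zhai~\cite{Zhai}. Two ideas below come from~\cite{Au,AS}: extending a finite group so as to record edge crossings modulo $p$, and counting those crossings along a cut. The proof in~\cite{AS} embeds Stallings graphs in suitable finite coverings, builds a tower of extensions, and constructs a factorization in the free group inductively. Here finiteness lets us choose one group that separates every pair of vertices that can be separated. A single extension then suffices, and the cut gives a contradiction at once. The price is that, unlike~\cite{AS}, we do not exhibit a separating group; the algorithm does not need one. Foldings, coverings, free factors and profinite completions do not appear.

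The rank test for $p$-denseness, and the fact that the $p$-closure is carried by a quotient graph, go back to~\cite{RZ94,MSW}. The Sylow argument is that of~\cite[Proposition~2.2]{ASS}. Reversing edges inside strongly connected components is a known device; see~\cite{Ste1}, and~\cite{PZ} for a direct automata-theoretic treatment of the class of all finite groups. We prove each of these ingredients in the form needed. In the last section we recover the applications to finite monoids given in~\cite{ASS}.

\section{Computability of nil-closures in a free group}

Let $F$ be the free group on a finite set $A$, and put $\widetilde A=A\cup A^{-1}$. For a pseudovariety of groups $\mathsf H$, the basic open sets of the pro-$\mathsf H$ topology are the fibres of the homomorphisms $\varphi$ from $F$ to members of $\mathsf H$. So $w$ lies in the closure of $X\subseteq F$ exactly when $\varphi(w)\in\varphi(X)$ for all such $\varphi$. We write $\Cl_p(X)$ for the closure when $\mathsf H$ consists of the finite $p$-groups, $p$ a prime, and $\Cl_{nil}(X)$ when $\mathsf H$ is the class $\Gnil$ of finite nilpotent groups.

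An \emph{automaton} is a finite directed graph with edges labeled in $\widetilde A\cup\{1\}$ and with some vertices marked initial or terminal. We denote by $L(q,r)$ the set of elements of $F$ read along paths from $q$ to $r$. A subset of $F$ is \emph{rational} if, for some automaton, it is the union of the $L(q,r)$ with $q$ initial and $r$ terminal. From this automaton one can construct an $\widetilde A$-automaton accepting exactly the reduced words of the subset~\cite{Benois}: keep adding an edge $q\xrightarrow{1}r$ whenever some path from $q$ to $r$ reads $xx^{-1}$ with $x\in\widetilde A$, and then restrict to reduced words. In particular, membership in rational subsets is decidable, and their finite unions and intersections are effectively rational.

An \emph{$A$-graph} $\Gamma$ consists of a finite vertex set $V$ and an edge set $E\subseteq V\times A\times V$. A path may cross an edge $(q,a,r)$ forwards, reading $a$, or backwards, reading $a^{-1}$. In this way $\Gamma$ is an automaton, not necessarily deterministic. If $\Gamma$ is connected, then $L_\Gamma(q,q)$ is a subgroup, and $L_\Gamma(q,r)=L_\Gamma(q,q)u$ for any $u\in L_\Gamma(q,r)$. Every finitely generated subgroup has the form $L_\Gamma(q,q)$: take a bouquet of cycles spelling its generators.

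The \emph{flow} of a path in $\Gamma$ is the vector in $\Fp^E$ giving, for each edge, the number of forward crossings minus the number of backward crossings. A morphism of $A$-graphs maps flows linearly to flows. If $\Gamma$ is connected, the flows of closed paths, at any chosen base vertex, form the \emph{cycle space} $Z(\Gamma;\Fp)$. The fundamental cycles of a spanning tree are a basis both of this space and of the fundamental group of $\Gamma$. Hence every homomorphism from the fundamental group to $\Fp$ is a linear function of the flow.

\subsection{The $p$-closure of a coset}

Fix a prime $p$. Call a pair $(q,r)$ of vertices of an automaton \emph{$p$-null} if $1\in\Cl_p(L(q,r))$.

Let $\varphi\colon F\to G$ be a homomorphism to a finite group. Its Cayley graph is the $A$-graph with vertex set $G$ and edges $(g,a,g\varphi(a))$. The \emph{trace} of a path $\gamma$ in an automaton is the path in the Cayley graph that starts at $1$ and reads the same word. A visit of $\gamma$ to a vertex is \emph{over} $g\in G$ if the trace is at $g$ at that moment.

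\begin{lem}\label{l:trace}
Let $(s,t)$ be a $p$-null pair in an automaton. There are a homomorphism $\varphi$ from $F$ to a finite $p$-group $G$ and a path $\gamma$ from $s$ to $t$ such that:
\begin{enumerate}
\item the trace of $\gamma$ is closed and has zero flow;
\item if $\gamma$ visits $q$ and then $r$ (possibly at the same moment) over the same element of $G$, then $(q,r)$ is $p$-null.
\end{enumerate}
\end{lem}

\begin{proof}
For each of the finitely many pairs $(q,r)$ that are not $p$-null, choose a homomorphism to a finite $p$-group under which the image of $L(q,r)$ omits $1$. Let $\varphi\colon F\to G$ be the product of these. Then (2) holds for every path.

Let $E$ be the edge set of the Cayley graph, on which $G$ acts by left translation. For $w\in F$, let $f(w)\in\Fp^E$ be the flow of the path from $1$ that reads $w$. Then $f(uv)=f(u)+\varphi(u)f(v)$, so $w\mapsto(f(w),\varphi(w))$ is a homomorphism to the finite $p$-group $\Fp^E\rtimes G$. Since $(s,t)$ is $p$-null, its kernel meets $L(s,t)$. This gives a path satisfying (1).
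\end{proof}

Let $\Gamma$ be a connected $A$-graph. Paths in $\Gamma$ can be reversed and concatenated, so the $p$-null pairs form an equivalence relation $\nu_p$ on its vertices. We call $\Gamma$ \emph{$p$-separated} if $\nu_p$ is equality. For any equivalence relation $\theta$ on the vertices, let $\Gamma/\theta$ be the $A$-graph whose vertices are the classes $[q]$ and whose edges are the triples $([q],a,[r])$ with $(q,a,r)$ an edge of $\Gamma$. We call $\theta$ \emph{$p$-admissible} if the induced map
\begin{equation}\label{e:cycles}
Z(\Gamma;\Fp)\longrightarrow Z(\Gamma/\theta;\Fp)
\end{equation}
is onto.

\begin{prop}\label{p:coset}
Let $\Gamma$ be a connected $A$-graph.
\begin{enumerate}
\item If $\theta$ is $p$-admissible, then $L_\Gamma(q,r)$ and $L_{\Gamma/\theta}([q],[r])$ have the same image under every homomorphism $\varphi$ from $F$ to a finite $p$-group.
\item The relation $\nu_p$ is the largest $p$-admissible equivalence relation, and $\Gamma/\nu_p$ is $p$-separated.
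\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $H=\varphi(L_\Gamma(q,q))$ and $K=\varphi(L_{\Gamma/\theta}([q],[q]))$, so that $H\leq K$. Maximal subgroups of the $p$-group $K$ are normal of index $p$. So if $H\neq K$, some nonzero homomorphism $\chi\colon K\to\Fp$ vanishes on $H$. Evaluating $\chi\varphi$ on the labels of closed paths at $[q]$ gives a nonzero linear form on $Z(\Gamma/\theta;\Fp)$ that vanishes on the image of~\eqref{e:cycles}, a contradiction. Thus $H=K$. The two images in question are $H\varphi(u)$ and $K\varphi(u)$, for any $u\in L_\Gamma(q,r)$, and so they agree.

(2) Let $\theta$ be $p$-admissible. If $[q]=[r]$, then $1\in L_{\Gamma/\theta}([q],[r])$, so $(q,r)$ is $p$-null by (1). Hence $\theta\subseteq\nu_p$.

We claim that any $p$-null pair $(s,t)$ is joined by a path whose image in $\Gamma/\nu_p$ has zero flow. Take $\gamma$ from Lemma~\ref{l:trace}. The vertices that $\gamma$ visits over a given $g$ lie in one $\nu_p$-class. Sending $g$ to this class defines a morphism from the subgraph traversed by the trace to $\Gamma/\nu_p$, and it carries the trace to the image of $\gamma$. Since the trace has zero flow, the claim follows.

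Now take a closed path in $\Gamma/\nu_p$ and lift each of its edges to $\Gamma$. Each lifted edge ends at a vertex equivalent to the start of the next one, in cyclic order. Filling these gaps with paths given by the claim, we obtain a closed path in $\Gamma$ whose image has the same flow as the original path. So $\nu_p$ is $p$-admissible. Finally, if $([q],[r])$ is $p$-null in $\Gamma/\nu_p$, then $(q,r)$ is $p$-null by (1), and so $[q]=[r]$.
\end{proof}

\subsection{The nil-closure of a product of cosets}

A \emph{chain} $\mathcal C$ is a sequence $\Gamma_1,\ldots,\Gamma_n$ of disjoint connected $A$-graphs, with chosen vertices $s_i,t_i$ in $\Gamma_i$. We make it an automaton by adding one-way edges $t_i\xrightarrow{1}s_{i+1}$, and we put
\[
L(\mathcal C)=L(s_1,t_n)=L_{\Gamma_1}(s_1,t_1)\cdots L_{\Gamma_n}(s_n,t_n).
\]
The next proposition is the product theorem of~\cite{RZ94}, stated for chains.

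\begin{prop}\label{p:product}
If every graph in a chain $\mathcal C$ is $p$-separated, then $L(\mathcal C)$ is $p$-closed.
\end{prop}

\begin{proof}
A single edge with distinct ends is $p$-separated, since a letter has a nontrivial image in $\mathbb Z/p\mathbb Z$. Appending one such graph for each letter of $w^{-1}$ turns $L(\mathcal C)$ into $L(\mathcal C)w^{-1}$. It therefore suffices to prove, for all chains as in the statement, that $1\in L(s_1,t_n)$ whenever $(s_1,t_n)$ is $p$-null. We use induction on $n$. For $n=1$, the hypothesis gives $s_1=t_1$.

Let $n\geq2$, and suppose that $(s_1,t_n)$ is $p$-null but $1\notin L(s_1,t_n)$. Take $G$ and $\gamma$ from Lemma~\ref{l:trace}. Let $\gamma_i$ be the part of $\gamma$ in $\Gamma_i$, and let $\tau_i$ be the corresponding part of the trace. For $q$ in $\Gamma_i$ and $r$ in $\Gamma_j$ with $i\leq j$, the set $L(q,r)$ is given by the chain $\Gamma_i,\ldots,\Gamma_j$ with $s_i,t_j$ replaced by $q,r$. So Lemma~\ref{l:trace}(2) and induction give:
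\begin{itemize}
\item[$(*)$] if $\gamma$ visits $q$ and then $r$ over the same element of $G$, then $1\in L(q,r)$, except possibly when $q$ is in $\Gamma_1$ and $r$ is in $\Gamma_n$.
\end{itemize}
As $\Gamma_1$ is $p$-separated, $\gamma_1$ visits just one vertex $\alpha(g)$ over each vertex $g$ of $\tau_1$. Likewise, $\gamma_n$ visits just one vertex $\omega(g)$ over each vertex $g$ of $\tau_n$. Let
\[
B=\{g\in G\mid g\text{ lies on both }\tau_1\text{ and }\tau_n,\text{ and }1\notin L(\alpha(g),\omega(g))\}.
\]
Call an edge of the Cayley graph a \emph{boundary edge} if exactly one of its ends is in $B$.

(a) \emph{The path $\tau_1$ starts in $B$ and ends outside $B$.} The trace is closed, so $\alpha(1)=s_1$ and $\omega(1)=t_n$, whence $1\in B$. If the last vertex $g$ of $\tau_1$ lies on $\tau_n$, then $\alpha(g)=t_1$, and $\gamma$ visits $s_2$ and then $\omega(g)$ over $g$. By $(*)$, we have $1\in L(s_2,\omega(g))\subseteq L(t_1,\omega(g))$, so $g\notin B$.

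(b) \emph{For $1<i<n$, the path $\tau_i$ avoids $B$.} If $\gamma_i$ visited a vertex $q$ over some $g\in B$, then $(*)$ would give $1\in L(\alpha(g),q)L(q,\omega(g))\subseteq L(\alpha(g),\omega(g))$.

(c) \emph{No boundary edge is crossed by both $\tau_1$ and $\tau_n$.} Suppose that both cross an edge that reads $x\in\widetilde A$ from $g\in B$ to $h\notin B$. Then $h$ lies on both paths, so $1\in L(\alpha(h),\omega(h))$. Edges of $\Gamma_1$ and $\Gamma_n$ can be crossed in either direction, so there are steps $\alpha(g)\xrightarrow{x}\alpha(h)$ and $\omega(h)\xrightarrow{x^{-1}}\omega(g)$. Hence $1=x\cdot1\cdot x^{-1}\in L(\alpha(g),\omega(g))$, contrary to $g\in B$.

By (b) and (c), a boundary edge crossed by $\tau_1$ is crossed by no other $\tau_i$. The whole trace has zero flow, so the flow of $\tau_1$ vanishes on every boundary edge. Thus $\tau_1$ leaves $B$ as often as it enters $B$, modulo $p$. By (a), it leaves exactly once more than it enters. This is a contradiction.
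\end{proof}

Given any chain $\mathcal C$, let $\mathcal C_p$ be the chain of the graphs $\Gamma_i/\nu_p$, with chosen vertices $[s_i],[t_i]$.

\begin{cor}\label{c:formula}
For every chain $\mathcal C$, we have
\[
\Cl_p(L(\mathcal C))=L(\mathcal C_p)\qquad\text{and}\qquad \Cl_{nil}(L(\mathcal C))=\bigcap_{p\ \mathrm{prime}}L(\mathcal C_p).
\]
\end{cor}

\begin{proof}
By Proposition~\ref{p:coset}, the sets $L(\mathcal C)$ and $L(\mathcal C_p)$ have the same images in finite $p$-groups, hence the same $p$-closure. The second set is $p$-closed by Proposition~\ref{p:product}. This proves the first formula.

The nil-closure is contained in every $p$-closure. Conversely, let $w$ lie in every $p$-closure of $L(\mathcal C)$, and let $\varphi\colon F\to G$ with $G$ finite nilpotent. Write $G$ as the direct product of its Sylow subgroups, with projections $\pi_p$. Call $Y\subseteq G$ a \emph{box} if $Y=\prod_p\pi_p(Y)$. Singletons are boxes. So are subgroups, because $\pi_p(g)$ is a power of $g$, and so are setwise products of boxes. Hence $Y=\varphi(L(\mathcal C))$, being a product of cosets, is a box. Since $\pi_p\varphi(w)\in\pi_p(Y)$ for all $p$, we get $\varphi(w)\in Y$.
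\end{proof}

\subsection{Computing nil-closures}

It remains to see that finitely many primes suffice. Let $\theta$ be an equivalence relation on the vertices of a connected $A$-graph $\Gamma$. Choose spanning trees of $\Gamma$ and $\Gamma/\theta$, and let $k$ be the number of edges of $\Gamma/\theta$ outside its tree. For each fundamental cycle of $\Gamma$, count in $\mathbb Z$ the signed crossings of these $k$ edges by its image. This gives an integer matrix with $k$ rows, whose reduction modulo any prime $p$ is the matrix of~\eqref{e:cycles}. Let $d(\theta)$ be the greatest common divisor of its $k\times k$ minors, taken to be $1$ if $k=0$ and $0$ if there are fewer than $k$ columns. Then $\theta$ is $p$-admissible if and only if $p\nmid d(\theta)$. By Proposition~\ref{p:coset},
\begin{equation}\label{e:largest}
\nu_p\text{ is the largest }\theta\text{ such that }p\nmid d(\theta).
\end{equation}

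\begin{algorithm}\label{a:main}
The input is a chain $\mathcal C$.
\begin{enumerate}
\item Compute $d(\theta)$ for every equivalence relation $\theta$ on the vertices of every graph of $\mathcal C$. Let $D$ be the product of the nonzero values.
\item Let $P$ consist of the prime divisors of $D$ and one further prime.
\item Construct $\mathcal C_p$ for each $p\in P$, using~\eqref{e:largest}.
\item Return an $\widetilde A$-automaton accepting exactly the reduced words in $\bigcap_{p\in P}L(\mathcal C_p)$.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{t:main}
For every chain $\mathcal C$, Algorithm~\ref{a:main} computes $\Cl_{nil}(L(\mathcal C))$. In particular, if $H_1,\ldots,H_n\leq F$ are given by finite generating sets, then $\Cl_{nil}(H_1\cdots H_n)$ is rational, an automaton for it can be computed, and membership in it is decidable.
\end{thm}

\begin{proof}
If $p\nmid D$, then the condition $p\nmid d(\theta)$ just says that $d(\theta)\neq0$. By~\eqref{e:largest}, all such primes give the same chain $\mathcal C_p$. So the intersection in Corollary~\ref{c:formula} may be taken over $P$. For the second assertion, use a chain of bouquets.
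\end{proof}

The same proof works for a free group of infinite rank: in Lemma~\ref{l:trace}, record the flow only on edges whose labels occur in the automaton.

\begin{cor}\label{c:rational}
There is an algorithm that takes an $\widetilde A$-automaton defining a subset $L$ of $F$ and returns an $\widetilde A$-automaton accepting exactly the reduced words in $\Cl_{nil}(L)$.
\end{cor}

\begin{proof}
A path from an initial to a terminal vertex passes through distinct strongly connected components $\Delta_1,\ldots,\Delta_k$, joined by edges $e_1,\ldots,e_{k-1}$. These data, together with the two ends of the path, form its \emph{itinerary}. There are finitely many itineraries, and they can be listed. To each we attach the chain $\Delta_1,e_1,\Delta_2,\ldots,e_{k-1},\Delta_k$. Here each term is made into a separate $A$-graph by allowing backward crossings, and its chosen vertices are the points of entry and exit. Let $L'$ be the union of the sets $L(\mathcal C)$ over these chains. Clearly $L\subseteq L'$.

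Let $\varphi\colon F\to G$ with $G$ finite. An edge $e$ of $\Delta_j$ lies on a directed cycle $ec$ in $\Delta_j$. A backward crossing of $e$ can be replaced by the directed path $c(ec)^{|G|-1}$, which has the same value in $G$. In the one-edge graph $e_j$, every path from entry to exit has the same value in $F$ as $e_j$. Hence $\varphi(L')=\varphi(L)$, and so
\[
\Cl_{nil}(L)=\Cl_{nil}(L')=\bigcup_{\mathcal C}\Cl_{nil}(L(\mathcal C)).
\]
This union is finite, and Theorem~\ref{t:main} computes each of its terms.
\end{proof}

\begin{example}
Take the bouquets of $H=\langle a^2,b\rangle$ and $K=\langle a,b^3\rangle$ in the free group on $\{a,b\}$, as in~\cite[Example~2.4]{ASS}. The universal relation has $d=2$ on the first bouquet and $d=3$ on the second. So, for each prime $p$, at least one of them collapses in $\mathcal C_p$ to a single vertex, at which all of $F$ is read. Corollary~\ref{c:formula} gives $\Cl_{nil}(HK)=F$.
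\end{example}

\section{Decidability of $\mathsf V\malcev\Gnil$ and $\mathsf J\ast\Gnil$}

For completeness, we derive the applications given in~\cite[Section~3]{ASS}. Let $M$ be a finite monoid and $\mathsf H$ a pseudovariety of groups. A \emph{relational morphism} $\mu\colon M\to G$ assigns to each $m\in M$ a nonempty set $\mu(m)\subseteq G$, with $\mu(m)\mu(m')\subseteq\mu(mm')$. The \emph{kernel} $K_{\mathsf H}(M)$ consists of the $m$ such that $1\in\mu(m)$ for all relational morphisms to members of $\mathsf H$. A pair $\{m,m'\}$ is \emph{$\mathsf H$-pointlike} if $\mu(m)\cap\mu(m')\neq\emptyset$ for all of them.

\begin{thm}\label{t:kernel}
The $\Gnil$-kernel and the $\Gnil$-pointlike pairs of a finite monoid $M$ are computable.
\end{thm}

\begin{proof}
Let $A$ generate $M$, and let $L_m\subseteq F$ be the rational set of words over $A$ with value $m$. Each homomorphism $\varphi$ from $F$ to a finite group gives a relational morphism $m\mapsto\varphi(L_m)$. Every relational morphism $\mu$ to a finite group contains one of this form: choose $\varphi(a)\in\mu(a)$ for $a\in A$, and note that the subsemigroup $\mu(1)$ contains $1$. Hence $m$ is in the kernel if and only if $1\in\Cl_{nil}(L_m)$, and $\{m,m'\}$ is pointlike if and only if $1\in\Cl_{nil}(L_mL_{m'}^{-1})$. Corollary~\ref{c:rational} decides both conditions.
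\end{proof}

We quote two criteria, valid for every $\mathsf H$. First, for a pseudovariety of monoids $\mathsf V$, the monoid $M$ lies in the Mal'cev product $\mathsf V\malcev\mathsf H$ if and only if $K_{\mathsf H}(M)\in\mathsf V$~\cite[Theorem~3.4]{HMPR}. Second, let $\mathsf J$ be the pseudovariety of finite $\mathcal J$-trivial monoids. Every member of the semidirect product $\mathsf J\ast\mathsf H$ is a \emph{block group}, meaning that each regular element $m$ has a unique inverse $m^{-1}$~\cite{HMPR}. A block group lies in $\mathsf J\ast\mathsf H$ if and only if $mm^{-1}nn^{-1}=mn^{-1}$ for every $\mathsf H$-pointlike pair $\{m,n\}$ of regular elements~\cite[Theorem~8.2]{Ste2}. Theorem~\ref{t:kernel} makes both criteria effective for $\mathsf H=\Gnil$.

\begin{cor}
Membership in $\mathsf J\ast\Gnil$ is decidable. So is membership in $\mathsf V\malcev\Gnil$, whenever membership in $\mathsf V$ is decidable.\qed
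\end{cor}

\end{document}
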